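\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{bridge}{Bridge Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\def\M{\overline{M}}
\def\NE{\overline{NE}}

\begin{document}
\title[The Mori cone of $\M_{g,n}$ in low genus]
{\textbf{The Mori cone of $\M_{g,n}$ in low genus:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\textbf{Introduction}}

In this note we give a short proof of the theorem of Farkas and Gibney on the
cone of curves of $\M_{g,n}$. An {\sl $F$-curve} is an irreducible component of
the locus in $\M_{g,n}$ of curves with at least $3g-4+n$ nodes, and an
{\sl $F$-divisor} is a divisor class of nonnegative degree on every $F$-curve.
There are finitely many $F$-curves, so they generate $\NE_1(\M_{g,n})$ exactly
when every $F$-divisor is nef. Farkas and Gibney showed that this holds for
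$\M_g$ with $g\leq 13$, for $\M_{g,1}$ with $g\leq 8$, and for $\M_{6,2}$
(cf.\ \cite{FG}, Theorem 1). We treat all these cases by one argument, which
gives somewhat more:

\begin{theorem}\label{main}
Let $g\geq 1$ and $0\leq n\leq 4$, with $(g,n)\neq(1,0)$. If
$g<\binom{7-n}{2}$, then the $F$-curves generate $\NE_1(\M_{g,n})$.
\end{theorem}

For $n=0,1,2,3,4$ the condition reads $g\leq 20,14,9,5,2$ respectively.

Our contribution is the proof rather than the range. The unpointed case was
settled for $g\leq 24$ by Gibney (cf.\ \cite{Gi}), for $g\leq 35$ by Fedorchuk
(cf.\ \cite{Fe}) and for $g\leq 44$ by Fedorchuk and Mellit (cf.\ \cite{FM}).
Fontanari simplified and extended the pointed cases (cf.\ \cite{Fo}). Alexeev
reports that in more recent work, which we have not seen, Fedorchuk reaches
$g\leq 80,53,36$ for $n=0,1,2$. Alexeev also shows that some bound on the genus
is necessary (cf.\ \cite{Al}, Section 1).

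Like \cite{FG} and its successors, we pass to genus $0$ by the Bridge Theorem of
Gibney, Keel and Morrison, which holds for all $g$ and is stated in Section 4.
We then restrict repeatedly to the boundary (compare \cite{FG}, Proposition 6).
The main step is the following fact: {\sl for $m\geq 5$, a divisor class on
$\M_{0,m}$ which is nef on the boundary and is fixed by one transposition is
nef}. A minimal counterexample therefore has no two interchangeable tails, and
this forces the genus to be large.

The closest earlier work is Fedorchuk's, which gives the shortest previous proof
known to us when $n=0$. The idea of merging two tails of equal size, so that
only partitions into distinct parts remain, is his (cf.\ \cite{Fe} and
\cite{FM}, Section 5). He expands the divisor in boundary and cotangent classes,
encodes the relations among them by weighted graphs, prescribes new edge
weights, and checks the resulting cut inequalities in three cases. We replace
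this calculation by a geometric observation: away from the divisors that
separate two given marked points, every divisor class is a pullback under a
forgetful map (Lemma \ref{span}). The main step follows by adding a class to its
transpose. We need no cotangent classes, no presentation of the Picard group and
no formula for restricting divisors to the boundary. In contrast with \cite{FG}
and \cite{Fo}, we also solve no systems of inequalities, and we use neither Mori
theory nor the results of \cite{KMcK} on $\M_{0,6}$ and $\M_{0,7}$.

\section{\textbf{Generalities on $\M_{0,m}$}}

The ground field is algebraically closed of characteristic different from $2$, a
restriction needed only for the Bridge Theorem. Divisor classes have rational
coefficients. For the basic geometry of $\M_{0,m}$ we refer to \cite{Kn} and
\cite{Ke}.

The variety $\M_{0,m}$ is smooth, projective and rational. Its boundary is a
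normal crossing divisor with components
$$\Delta_S=\Delta_{S^c}\cong \M_{0,|S|+1}\times\M_{0,|S^c|+1},
\qquad |S|,|S^c|\geq 2,$$
where $\Delta_S$ consists of the curves having a node that separates the
markings in $S$ from those in $S^c$. Since the factors are rational, every class
on $\Delta_S$ is a sum of pullbacks from them. It is therefore nef as soon as it
is nef on one fibre of each projection.

A class is {\sl nef on the boundary} if its restriction to every $\Delta_S$ is
nef. An effective sum of boundary divisors has nonnegative degree on each
irreducible curve not contained in the boundary, hence:

\begin{itemize}
\item[$(*)$] {\sl If a class is nef on the boundary and is numerically
equivalent to a nef class plus an effective sum of boundary divisors, then it is
nef.}
\end{itemize}

A partition $P=(P_1,\ldots,P_m)$ of $\{1,\ldots,N\}$ into $m\geq 3$ nonempty
blocks gives a map $\nu_P:\M_{0,m}\rightarrow\M_{0,N}$. It attaches at the
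$i$-th point a fixed stable tail of genus $0$ carrying the markings $P_i$, or
just relabels that point if $|P_i|=1$. The possible tails form a connected
family, so their choice does not affect $\nu_P^*$ on numerical classes. When
$m=4$ and the tails are maximally degenerate, the image of $\nu_P$ is an
$F$-curve.

Now let $m\geq 4$ and fix two markings $p\neq q$. The map
$\pi:\M_{0,m}\rightarrow\M_{0,m-1}$ forgetting $q$ is the universal curve, and
the marking $p$ gives a section $s$ of $\pi$ with image $\Delta_{\{p,q\}}$. We
let $I$ run over the nonempty proper subsets of
$\{1,\ldots,m\}\setminus\{p,q\}$, and write $I'$ for the complement of $I$ in
this set. The boundary divisors separating $p$ from $q$ are
$$E_I:=\Delta_{I\cup\{q\}}=\Delta_{I'\cup\{p\}}.$$

\begin{lemma}\label{span}
Every divisor class $L$ on $\M_{0,m}$ has the form
$L=\pi^*A+\sum_I c_IE_I$, where $A=s^*L$ and $c_I\in\mathbb Q$.
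\end{lemma}

\begin{proof}
The complement $U$ of the divisors $E_I$ is the locus where $p$ and $q$ lie on
the same component. The fibre of $U$ over $[C]\in\M_{0,m-1}$ is the component of
$C$ containing $p$, with the nodes and the markings other than $p$ removed. Thus
$\pi|_U$ is smooth and surjective with irreducible fibres.

The generic fibre is open in an affine line, so it has trivial Picard group.
Hence $L|_U$ is represented by a divisor none of whose components dominates
$\M_{0,m-1}$. As the fibres are reduced and irreducible, each such component is
the pullback of a prime divisor. So $L|_U$ is the pullback of a class $A$, and
$L-\pi^*A$ is a combination of the $E_I$. The image of $s$ lies in $U$, which
gives $s^*L=A$.
\end{proof}

\section{\textbf{Nef divisors on $\M_{0,m}$}}

In this section we give two situations in which nefness on the boundary implies
nefness. The first is classical (compare \cite{FG}, Proposition 2). The proof
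uses the pentagon case of the nonadjacent bases of \cite{Ca}.

\begin{prop}\label{five}
A class $L$ on $\M_{0,5}$ which is nef on the boundary is nef.
\end{prop}

\begin{proof}
The surface $\M_{0,5}$ is the plane blown up at four points, so it has Picard
number $5$. Two distinct boundary curves $\Delta_{\{a,b\}}$ and
$\Delta_{\{c,d\}}$ have intersection number $1$ if the pairs are disjoint, and
$0$ otherwise. With indices modulo $5$, put $X_i=\Delta_{\{i-1,i+1\}}$ and
$Y_i=\Delta_{\{i-2,i+2\}}$. Then $X_i\cdot Y_j$ is $1$ for $i=j$ and $0$ for
$i\neq j$. These are therefore dual bases, and
$L\equiv\sum_i(L\cdot Y_i)X_i$. The coefficients are nonnegative, so $(*)$
applies.
\end{proof}

\begin{prop}\label{swap}
Let $m\geq 5$ and let $L$ be a class on $\M_{0,m}$ which is nef on the boundary.
If $\tau^*L\equiv L$ for some transposition $\tau=(p\,q)$ of the markings, then
$L$ is nef.
\end{prop}

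\begin{proof}
Write $L=\pi^*A+\sum_I c_IE_I$ as in Lemma \ref{span}. The class $A=s^*L$ is
nef, because $s$ maps into the boundary.

Let $F_I$ be an $F$-curve given by the partition $(\{p\},\{q\},I,I')$. It is
contracted by $\pi$, and it lies in the boundary since $m\geq 5$. Along $F_I$
the points $p$ and $q$ become separated exactly twice, when $q$ runs into $I$
and when it runs into $I'$. Thus $F_I$ meets $E_I$ and $E_{I'}$ once each and
misses the other divisors $E_J$. Both intersections are transverse, because
$F_I$ is a stratum of a normal crossing divisor. Hence
$$c_I+c_{I'}=L\cdot F_I\geq 0.$$
Since $\tau$ exchanges $E_I$ and $E_{I'}$, we obtain
\begin{equation}\label{sum}
2L\equiv L+\tau^*L=\pi^*A+\tau^*\pi^*A+\sum_I(c_I+c_{I'})E_I.
\end{equation}
The first two terms on the right are nef and the sum is effective, so $(*)$
applies.
\end{proof}

\noindent\textbf{Remark.} If $A$ is an effective sum of boundary divisors, then
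(\ref{sum}) shows that $L$ is one as well. This is Fedorchuk's ascent of
effectivity (cf.\ \cite{FM}, Section 5). The curves $F_I$ are the $F$-curves
contracted both by forgetting $p$ and by forgetting $q$. Choi has studied them
in connection with Knudsen's construction of $\M_{0,m}$ (cf.\ \cite{Ch}).

\section{\textbf{The Mori cone of $\M_{g,n}$}}

In this section we deduce Theorem \ref{main}. For $g\geq 1$ and $N:=g+n\geq 3$,
let $\phi:\M_{0,N}\rightarrow\M_{g,n}$ be the map attaching a one-pointed nodal
rational curve of arithmetic genus $1$ at each of the first $g$ markings. It is
invariant under permutations of these markings. We use the following result
(cf.\ \cite{GKM}, Theorem 0.3):

\begin{bridge}
An $F$-divisor $D$ on $\M_{g,n}$ is nef if and only if $\phi^*D$ is nef.
\end{bridge}

\begin{proof}[Proof of Theorem \ref{main}]
The forgetful map $\M_{g,n+1}\rightarrow\M_{g,n}$ is surjective and sends each
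$F$-curve to an $F$-curve or a point. So the cases $(g,n)=(1,1),(2,0)$ follow
from $(1,2),(2,1)$, and we may assume that $N\geq 3$.

Suppose that $D$ is an $F$-divisor on $\M_{g,n}$ which is not nef. For each
partition $P$ of $\{1,\ldots,N\}$ into $m\geq 3$ blocks, consider the class
$L_P:=\nu_P^*\phi^*D$ on $\M_{0,m}$. By the Bridge Theorem, $L_P$ is not nef
when $P$ is the partition into singletons. Among all $P$ for which $L_P$ is not
nef, choose one with $m$ minimal.

We have $m\geq 5$. Indeed, $\M_{0,3}$ is a point. For $m=4$ and maximally
degenerate tails, the curves parametrized by $\phi\circ\nu_P$ have at least
$(N-4)+2g=3g-4+n$ nodes, so its image is an $F$-curve and $\deg L_P\geq 0$.

Next, $L_P$ is nef on the boundary. Indeed, on a fibre of either projection of
$\Delta_S$ the map $\nu_P$ restricts to a map $\nu_Q$, where $Q$ is obtained
from $P$ by uniting the blocks indexed by $S$, or those indexed by $S^c$. Such a
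$Q$ has fewer blocks than $P$, so $L_Q$ is nef. Proposition \ref{five} now gives
$m\geq 6$.

It follows that at least $6-n$ blocks of $P$ are contained in $\{1,\ldots,g\}$.
They cannot all have different sizes, because
$$1+2+\cdots+(6-n)=\binom{7-n}{2}>g.$$
Let $P_p$ and $P_q$ be two of them of the same size, and use the same tail for
both, up to the labels. Then $\tau=(p\,q)$ satisfies
$\phi\circ\nu_P\circ\tau=\phi\circ\nu_P$, so $\tau^*L_P\equiv L_P$. By
Proposition \ref{swap} the class $L_P$ is nef, a contradiction.
\end{proof}

\noindent\textbf{Remark.} Suppose that all $F$-divisors on $\M_{0,m}$ are nef
for $m\leq k$, where $k\geq 4$. Since each $L_P$ is an $F$-divisor, the minimal
partition above has at least $k+1$ blocks. The same proof then covers $n\leq k$
and $g<\binom{k+2-n}{2}$. For $n=0$ this bound is obtained in \cite{Fe} and
\cite{FM} from the stronger hypothesis that these $F$-divisors are effective
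sums of boundary divisors.

\end{document}
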